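# Bound and quasi-bound excitations of Abelian-Higgs vortices: a unified decay law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of a circularly symmetric vibration of an $n$-vortex is derived, with error bounds, from the full nonlinear field equations. Both bound modes and the quasi-bound modes at large self-coupling $\lambda$ are treated. Under a non-resonance condition, the amplitude follows the solution of $d\mathcal A^2/dt=-\gamma\mathcal A^2-\Gamma\mathcal A^4$. For bound modes $\gamma=0$, which proves the inverse square root law beyond critical coupling and unit winding. For quasi-bound modes $\gamma$ is asymptotically an explicit multiple of $1/\lambda$, and the vector field radiates at the mode frequency itself. For the lowest quasi-bound mode of the 1-vortex, the non-resonance condition and $\gamma>0$ are proved.

## 1. Introduction

Abelian-Higgs vortices describe flux tubes in superconductors and cross sections of local cosmic strings. They can store energy in internal vibrations [1, 2], and the influence of these vibrations on vortex dynamics depends on how long they last.

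Alonso-Izquierdo, Blanco-Pillado, Miguélez-Caballero, Navarro-Obregón and Queiruga [1] studied this question with the method of Manton and Merabet [3], used earlier for global vortices in [4]. They found that the shape mode radiates at twice its frequency and decays as $(\mathcal A(0)^{-2}+\Gamma t)^{-1/2}$. Their derivation is formal and is supported by simulations for $n=1$. Rigorous radiation damping for Klein-Gordon equations goes back to Soffer and Weinstein [5]. Recently Lührmann, Palacios, Pusateri, Schlag and Shahshahani [6] proved equivariant asymptotic stability for $n=\lambda=1$, with upper and lower bounds of this form and computer-assisted spectral input. We know of no published proof at other values of $n$ or $\lambda$.

For $\lambda$ above about $1.5$ the 1-vortex has no shape mode. It was observed in [1] that long-lived quasi-bound modes take its place, but no decay law was obtained for them. Bachmaier and Wereszczynski [7] identified them as Feshbach resonances, like those of other solitons [8]. They found that these modes drive multi-bounce vortex-antivortex collisions, and they left the decay rate as an open problem.

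Here we prove a single law for both situations. An initial amplitude $\epsilon$ evolves as
$$
\mathcal A(t)\approx\Big[\epsilon^{-2}e^{\gamma t}+\Gamma\,\frac{e^{\gamma t}-1}{\gamma}\Big]^{-1/2}. \tag{1}
$$
The law of [1] is the case $\gamma=0$. The two coefficients are the linear and nonlinear golden rules familiar from [5]. The difficulty is to control the field over the lifetime of the mode and beyond, uniformly as the vector mass tends to zero and the number of quasi-bound modes diverges. We assume nothing about threshold resonances or about the damping of other modes.

Section 2 describes the modes. Section 3 constructs an approximate solution and states the theorem. Section 4 proves it, and Section 5 discusses its scope. The Appendix contains the linear estimates.

## 2. The model: bound and quasi-bound modes

We use the Lagrangian $-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12|D\Phi|^2-\frac\lambda8(1-|\Phi|^2)^2$, rescaled so that the Higgs and vector masses are
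$$m_1=1,\qquad m_2=g=\lambda^{-1/2}.$$
Our time is thus $\sqrt\lambda$ times that of [1]. As there, we work in the invariant sector
$$\Phi=(f+u_1)e^{in\theta},\qquad A_\theta=n\beta/r+gu_2,\qquad A_0=A_r=0,$$
with $u(t,r)$ real. Writing $b=n(1-\beta)/r$ and $\Delta=\partial_r^2+r^{-1}\partial_r$, the static profiles solve
$$\Delta f=b^2f-\tfrac12(1-f^2)f,\qquad \beta''-\beta'/r+g^2f^2(1-\beta)=0 .$$
They increase from $0$ to $1$ and approach $1$ exponentially [9].

The perturbation obeys
$$\ddot u+Hu+N(u)=0,\qquad H=\begin{pmatrix}L&0\\0&M\end{pmatrix}+gW,\qquad W=-2bf\begin{pmatrix}0&1\\1&0\end{pmatrix}, \tag{2}$$
where $L=-\Delta+b^2+\frac32f^2-\frac12$ and $M=-\Delta+r^{-2}+g^2f^2$. The nonlinearity $N(u)=Q(u,u)+N_3(u)$, with $Q$ symmetric bilinear and $N_3$ cubic, is the gradient of
$$\mathcal P(u)=\int\big(\tfrac12fu_1^3-gbu_1^2u_2+g^2fu_1u_2^2+\tfrac18u_1^4+\tfrac12g^2u_1^2u_2^2\big)\,r\,dr .$$

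Let $\langle u,v\rangle=\int u\cdot v\,r\,dr$, without complex conjugation, and let $\|\cdot\|$ be the $L^2(r\,dr)$ norm. Put $\langle r\rangle=(1+r^2)^{1/2}$ and
$$\tilde u=(u_1,gu_2),\qquad \|u\|_X^2=\|u'\|^2+\|u/r\|^2+\|\tilde u\|^2,\qquad \|u\|_E^2=\|u\|_X^2+\|\dot u\|^2 .$$
Integrating $(|u|^2)'$ and $(r|\tilde u|^2)'$ gives $|u|+\langle r\rangle^{1/2}|\tilde u|\lesssim\|u\|_X$. Hence, uniformly for bounded $g$,
$$\|Q(u,v)\|\lesssim\|\tilde u\|_\infty\|v\|_X,\qquad \|\langle r\rangle^{1/2}N(u)\|\lesssim\|u\|_X^2\quad(\|u\|_X\le1). \tag{3}$$

We consider two cases.

**Case B (bound mode).** The coupling is fixed, and $\psi$ is a normalized eigenfunction of $H$ with a simple eigenvalue $\omega^2<\min(1,g^2)$. Set $K=H$, $\mu=0$, $\Pi=1$ and $\Omega=\omega$. Let $\Sigma$ consist of $1$, $g$ and the square roots of all eigenvalues of $H$.

**Case Q (quasi-bound mode).** Here $g\to0$. Let $f_*$ be the global vortex profile, which corresponds to $b=n/r$, and let $L_*$ be the associated operator $L$ [4, 10, 11]. Fix a normalized eigenfunction $L_*s_*=\Omega^2s_*$ with $\Omega<1$. The Appendix shows that $\|L-L_*\|\lesssim g$, so $L$ has a normalized eigenpair $(s,\omega^2)$ within $O(g)$ of $(s_*,\Omega^2)$. Set
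$$\psi=(s,0),\qquad K=\operatorname{diag}(L,M),\qquad \mu=g,\qquad \Pi=\operatorname{diag}(1,0).$$
Let $\Sigma$ consist of $1$ and the square roots of all eigenvalues of $L_*$.

In both cases $H=K+\mu W$, the set $\Sigma$ is compact, and $\psi$ decays exponentially. The small parameter is
$$h=\epsilon+\mu .$$
Constants are independent of $\epsilon$, and of $g$ in case Q. We assume the non-resonance condition
$$\Omega\ne\nu\pm\nu'\quad\text{for all }\nu,\nu'\in\Sigma,\qquad 3\Omega\notin\Sigma. \tag{N}$$
It holds automatically if $2\min\Sigma>\max\Sigma$. It therefore covers the whole regime in which the second harmonic of the lowest mode radiates in both channels. For $n=1$, [1] locates this regime numerically at $0.282<\lambda<1.5$.

Let $\Lambda=K^{1/2}$ and $\frac12<\sigma<1$. The Appendix establishes the following facts.

* **(L1)** $\langle u,Hu\rangle\simeq\langle u,Ku\rangle\simeq\|u\|_X^2$.
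* **(L2)** The operator $\langle r\rangle^{-\sigma}(K-\nu^2)^{-1}\Pi\langle r\rangle^{-\sigma}$ is $O(\langle\nu\rangle^{-1})$ and continuous up to the real axis, when $|\operatorname{Re}\nu|$ stays away from $\Sigma$. In case Q the same holds for the block $M$ when $\operatorname{Re}\nu$ stays away from $0$.
* **(L3)** If $\phi$ is bounded, Lipschitz and zero near $\Sigma$, then on the range of $\Pi$
$$\Big\|\langle r\rangle^{-\sigma}\phi(\Lambda)\Big(e^{\pm it\Lambda}y+\int_0^te^{\pm i(t-t')\Lambda}(F_1+F_2)\,dt'\Big)\Big\|_{L^2_tL^2}\lesssim\|y\|+\|F_1\|_{L^1_tL^2}+\|\langle r\rangle^\sigma F_2\|_{L^2_tL^2}.$$

The map $N:X\to L^2$ is locally Lipschitz. By (L1) and energy conservation, data of size $\epsilon$ give a global solution with $\|u\|_E\lesssim\epsilon$.

## 3. Mode evolution: perturbative construction

### 3.1. The approximate solution

Let $By=\Pi Q(\psi,\Pi y)$. This is multiplication by a bounded, symmetric, exponentially decaying matrix. Put $q=B\psi$ and $R(\nu)=(K-\nu^2+i0)^{-1}$, and define
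$$Y_0=-\tfrac12K^{-1}q,\qquad Y_1=-R(\omega)W\psi,\qquad Y_2=-\tfrac12R(2\omega)q .$$
In case B we set $Y_1=0$. In case Q, $Y_1$ is purely vector, while $Y_0$ and $Y_2$ are purely scalar.

The sources and the off-diagonal entries of $K$ decay exponentially, and the diagonal potentials are $m_l^2+O(r^{-2})$. By (L2) and standard asymptotic integration, the component $Y_{jl}$ decays exponentially if $j\omega<m_l$. If $j\omega>m_l$, the channel is open and
$$Y_{jl}=r^{-1/2}e^{-ik_{jl}r}\big(a_{jl}+O(r^{-1})\big),\qquad Y_{jl}'+ik_{jl}Y_{jl}=O(r^{-3/2}), \tag{4}$$
with $k_{jl}=(j^2\omega^2-m_l^2)^{1/2}$. Let $c_{jl}=k_{jl}/(j\omega)$ be the group velocity, and set $c_{jl}=\infty$ in closed channels.

Define the complex amplitude by $z(0)=\epsilon$ and
$$2i\omega\dot z+\mu^2d_1z+d_3|z|^2z=0, \tag{5}$$
$$d_1=\langle\psi,WY_1\rangle,\qquad d_3=\langle q,2Y_0+Y_2\rangle+\tfrac34\langle\psi,N_3(\psi)\rangle .$$
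Section 3.2 shows that $|z|$ is non-increasing, so $|\partial_t^kz|\lesssim\epsilon h^{2k}$.

Take a smooth $\chi_0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. The envelopes
$$\zeta_1=\mu z\,\chi_0(h^{3/2}t),\qquad \zeta_2=z^2\chi_0(h^{3/2}t)$$
satisfy $|\partial_t^k\zeta_j|\lesssim\epsilon h^{1+3k/2}$. Put
$$C_0=\operatorname{Re}(ze^{i\omega t}),\qquad v_l=|z|^2Y_{0l}+\operatorname{Re}\sum_{j=1,2}\zeta_j(t-r/c_{jl})\,e^{ij\omega t}\,Y_{jl}. \tag{6}$$

**Lemma.** Fix $T$. On $0\le t\le T/h^2$ there is $U=C_0\psi+v+v^{(3)}$, with $\|v^{(3)}\|_E\lesssim\epsilon h^{3/2}$, such that
$$\|\ddot U+HU+N(U)\|\lesssim\epsilon h^{2+1/12},\qquad \|U-C_0\psi\|_\infty\lesssim\epsilon h .$$
Its initial data differ from $(\epsilon\psi,0)$ by $O(\epsilon h^{1/4})$ in energy norm.

*Proof.* Insert $C_0\psi+v$ in (2). Derivatives falling on an open-channel envelope produce
$$\zeta'\big(2ij\omega Y+2Y'/c+Y/(cr)\big)+\zeta''(1-c^{-2})Y .$$
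By (4) and the choice of $c$, the first bracket lies in $L^2$. The second term is supported in $r\lesssim h^{-2}$. Both terms are therefore $O(\epsilon h^{5/2})$ in $L^2$.

The same bound holds for the derivatives of the closed-channel envelopes, for $\ddot z\psi$, and for the following errors.

* Replacing $\zeta_j(t-r/c)$ by $\zeta_j(t)$ in exponentially localized terms and in $\mu Wv$. The difference is $O(\epsilon h\min(1,h^{3/2}r))$, and $|WY_j|\lesssim\langle r\rangle^{-3/2}$.
* Dropping $Q(v,v)$ and the cubic terms containing $v$. Here we use $|v|\lesssim\epsilon h\langle r\rangle^{-1/2}$.
* Replacing $Q(\psi,v)$ by $Bv$. The difference is localized and carries a factor $\mu$.

The second-order terms cancel by the definition of the $Y_j$. Using (5), what remains is the real part of
$$\begin{aligned}
&\mu^2ze^{i\omega t}(WY_1-d_1\psi)+|z|^2ze^{i\omega t}\big(2BY_0+BY_2+\tfrac34N_3(\psi)-d_3\psi\big)\\
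&+z^3e^{3i\omega t}\big(BY_2+\tfrac14N_3(\psi)\big)+\mu|z|^2\big(WY_0+\tfrac12q_v\big)+\mu z^2e^{2i\omega t}\big(WY_2+\tfrac12q_v\big),
\end{aligned}$$
where $q_v=(0,-b\psi_1^2)$. Each term has the form $p(t)e^{i\nu t}G$, with $|\partial_t^kp|\lesssim\epsilon h^{2+2k}$ and $|G|\lesssim\langle r\rangle^{-3/2}$.

Let $P_\nu$ be the spectral projection onto $|\Lambda-\nu|\le\delta$, with $\delta=h^{1/4}$. We claim that $\|P_\nu G\|\lesssim\delta^{1/3}$.

* For $\nu=\omega$, $G$ lies in the range of $\Pi$ and is orthogonal to $\psi$. Thus $P_\nu G=0$.
* For $\nu=2\omega,3\omega$, (N), (L2) and Stone's formula give $\|P_\nu\langle r\rangle^{-3/4}\|\lesssim\delta^{1/2}$. Splitting $G$ at $r=\delta^{-2/3}$ gives the claim.
* For $\nu=0$, $G$ is purely vector and decays exponentially. Since $M\ge r^{-2}$, we have $\|P_0G\|\le\delta\|M^{-1/2}G\|\le\delta\|rG\|$.

Now set $v^{(3)}=-\operatorname{Re}\sum pe^{i\nu t}(K-\nu^2)^{-1}(1-P_\nu)G$. Its norm is $O(\epsilon h^2\delta^{-2})=O(\epsilon h^{3/2})$. It cancels the five terms up to $O(\epsilon h^2\delta^{1/3})$ and creates new errors of order $\epsilon h^{5/2}$.

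Finally, at $t=0$ the open-channel part of $v$ is supported in $r\le h^{-3/2}$. This gives the bound on the data. ∎

### 3.2. The decay law

Green's identity and (4) give
$$\operatorname{Im}d_1=k_{12}|a_{12}|^2,\qquad \operatorname{Im}d_3=2\sum_{l\ \rm open}k_{2l}|a_{2l}|^2 .$$
Hence (5) implies
$$\frac{d|z|^2}{dt}=-\gamma|z|^2-\Gamma|z|^4,\qquad \gamma=\frac{\mu^2k_{12}|a_{12}|^2}{\omega},\qquad \Gamma=\frac2\omega\sum_{l\ \rm open}k_{2l}|a_{2l}|^2, \tag{7}$$
with $\gamma=0$ in case B. Thus $|z(t)|$ is exactly the right side of (1).

In case Q the weighted resolvents converge as $g\to0$ (see the Appendix). So $\Gamma$ tends to its global vortex value, and $M$ may be replaced by $-\Delta+r^{-2}$ in
$$\gamma=\frac{\pi g^2}{\omega}\big\langle 2bfs,\ \delta(M-\omega^2)\,2bfs\big\rangle .$$
The Hankel transform then yields
$$\boxed{\ \gamma=\frac1\lambda\Big(\frac{2\pi n^2}{\Omega}I^2+o(1)\Big),\qquad I=\int_0^\infty f_*(r)\,s_*(r)\,J_1(\Omega r)\,dr.\ } \tag{8}$$

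For an exact solution define $C=\langle u,\psi\rangle$ and $\mathcal A=(C^2+\dot C^2/\omega^2)^{1/2}$.

**Theorem.** Let $n\ge1$, assume (N), and fix $0<\alpha\le1/12$. Let $u$ solve (2) with initial data within $\epsilon h^\alpha$ of $(\epsilon\psi,0)$ in energy norm.

1. For every $T$ there is $C_T$ such that, for small $h$,
$$\|u-U\|_E+\big|\mathcal A(t)-|z(t)|\big|\le C_T\,\epsilon h^\alpha,\qquad 0\le t\le T/h^2 .$$
2. In case B suppose that $\Gamma>0$ and $\lambda\ne4$. In case Q suppose that $I\ne0$ and that $\epsilon\sqrt\lambda$ stays bounded. Then
$$\sup_{t\ge0}\big|\mathcal A(t)-|z(t)|\big|=o(\epsilon)\qquad(h\to0).$$
In case Q, as $h\to0$ and $h^2t\to\infty$, the fraction of the excitation energy carried by the vector field is
$$\frac{\log(1+\eta)}{\eta}+o(1),\qquad \eta=\frac{\Gamma\epsilon^2}{\gamma}. \tag{9}$$
3. In case Q with $n=1$ and $s_*>0$ the lowest mode, (N) holds and $I>0$.

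The quotient in (9) is read as $1$ at $\eta=0$. Part 1 allows any ratio of $\epsilon$ to $g$. The global vortex mode, used as initial data in [1], is admissible because $\|s-s_*\|_X\lesssim g$.

## 4. Mode evolution: control of the full field equations

### 4.1. Times comparable to the lifetime

We prove part 1. The error $w=u-U$ satisfies
$$\ddot w+Hw+N(w)+2C_0Bw=F,\qquad \|F\|\lesssim h^2\big(\|w\|_E+\epsilon h^\alpha\big).$$
The bound on $F$ follows from the Lemma, (3) and $\|Q(\psi,w)-Bw\|\lesssim\mu\|w\|_X$.

Assume provisionally that $\|w\|_E\le\epsilon h^{\alpha/2}$. Consider an interval $J$ that starts at $t_0$ and has length at most $\vartheta h^{-2}$, where $\vartheta\le1$. Put $S=\epsilon h^\alpha+\sup_J\|w\|_E$. The energy
$$\mathcal E=\tfrac12\|\dot w\|^2+\tfrac12\langle w,Hw\rangle+\mathcal P(w)+C_0\langle w,Bw\rangle\simeq\|w\|_E^2$$
obeys
$$\dot{\mathcal E}=\dot C_0\langle y,By\rangle+O(h^2S^2),\qquad y=\Pi w .$$
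A direct estimate of the first term would only reach $t\sim1/\epsilon$. We therefore split $y=y^\flat+y^\sharp$, with $y^\flat=\chi_\Sigma(\Lambda)y$. Here $\chi_\Sigma$ is smooth, equals $1$ near $\Sigma$, and is supported in a small neighbourhood of $\Sigma$.

*The part away from $\Sigma$ disperses.* We have
$$\ddot y+\Lambda^2y=\Pi\big(F-2C_0Bw-N(w)-\mu Ww\big). \tag{10}$$
Choose $2\sigma-1=\alpha/2$. We claim that $\|\langle r\rangle^{-\sigma}y^\sharp\|_{L^2(J)L^2}\lesssim S$.

In (L3), treat $F$ as $F_1$ and $C_0Bw$ as $F_2$. Each contributes $O(S)$. Split $N(w)$ at $r=h^{-2}$. By (3), the outer part contributes $O(S^2/h)$ as $F_1$, and the inner part contributes $O(S^2h^{-2\sigma})$ as $F_2$. Both are $O(S)$, because $S\lesssim h^{1+\alpha/2}$.

For $G=\mu\Pi Ww$ we have $\|G\|+\|\langle r\rangle^\sigma\dot G\|\lesssim\mu S$. Integration by parts gives
$$\int_{t_0}^t\frac{\sin((t-t')\Lambda)}{\Lambda}G\,dt'=\Lambda^{-2}\Big[G(t)-\cos((t-t_0)\Lambda)G(t_0)-\int_{t_0}^t\cos((t-t')\Lambda)\dot G\,dt'\Big].$$
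This also contributes $O(S)$, since $\mu|J|^{1/2}\le1$. The claim follows.

By Cauchy-Schwarz in time, the terms of $\int\dot C_0\langle y,By\rangle dt$ containing $y^\sharp$ are $O(\epsilon|J|^{1/2}S^2)=O(\vartheta^{1/2}S^2)$.

*The part near $\Sigma$ is non-resonant.* Write $y^\flat=y_++y_-$, with $y_\pm=\frac12(y^\flat\mp i\Lambda^{-1}\dot y^\flat)$. By (10), $\dot y_\pm=\pm i\Lambda y_\pm+O(hS)$.

By (N), the numbers $\omega\pm\nu\pm\nu'$ with $\nu,\nu'\in\operatorname{supp}\chi_\Sigma$ lie in a fixed compact set not containing $0$. Choose a Schwartz function $\varphi$ with $\int\varphi(\tau)e^{i\xi\tau}d\tau=1/(i\xi)$ near that set, and put
$$D=\sum_{\pm,\pm'}\int\varphi(\tau)\,z(t)e^{i\omega(t+\tau)}\big\langle e^{\pm i\tau\Lambda}y_\pm(t),\,Be^{\pm'i\tau\Lambda}y_{\pm'}(t)\big\rangle\,d\tau .$$
The factor $\Theta(\tau)$ multiplying $\varphi$ has its frequencies in that set, so $\int\varphi\,\Theta'd\tau=\Theta(0)$. Consequently
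$$|D|\lesssim\epsilon S^2,\qquad \dot D=ze^{i\omega t}\langle y^\flat,By^\flat\rangle+O(h^2S^2).$$
Since $\dot C_0=\operatorname{Re}(i\omega ze^{i\omega t})+O(\epsilon h^2)$, the remaining term integrates to $O((\epsilon+\vartheta)S^2)$.

Altogether,
$$S^2\lesssim\|w(t_0)\|_E^2+\epsilon^2h^{2\alpha}+(\vartheta^{1/2}+\epsilon)S^2 .$$
Fix $\vartheta$ small enough to absorb the last term, and iterate over $\lceil T/\vartheta\rceil$ intervals. This gives $\|w\|_E\le C_T\epsilon h^\alpha$. For small $h$ it improves the provisional bound, which is then removed by continuity. Projecting on $\psi$ completes the proof of part 1. ∎

### 4.2. Later times: the radiation does not return

We prove part 2 by showing that the overlap of $u$ with a free outgoing wave is almost conserved. Fix $T$, put $t_1=T/h^2$, and take $\chi_1\in C_c^\infty(0,T)$ with $0\le\chi_1\le1$. Throughout, $t\ge t_1$. Under the hypotheses $g\gtrsim h$, so $\|u\|\lesssim\epsilon/h\lesssim\epsilon t^{1/2}$.

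*The test wave.* Each component $l$ has at most one radiating harmonic $j$. Consider the packet
$$a_{jl}\,\chi_1(h^2t')\,\zeta_j(t')\,e^{i(j\omega t_1-k_{jl}r)},\qquad t'=t_1-r/c_{jl}.$$
Cut its Fourier transform smoothly to a small fixed interval around $k_{jl}$. This changes it by $O(\epsilon h^N)$ for every $N$. Evolve it freely on the line:
$$V_l=\operatorname{Re}\int\hat V_l(k)\,e^{i(E_l(k)(t-t_1)-kr)}dk,\qquad E_l=(k^2+m_l^2)^{1/2}.$$
The supremum and total variation of $\hat V_l$ are $O(\epsilon/h)=O(1)$, and its $L^1$ norm is $O(\epsilon h)$. Since $E_l''\simeq m_l^2$, van der Corput's lemma gives
$$\|\partial_t\tilde V\|_\infty\lesssim t^{-1/2}. \tag{11}$$
The packet starts at $r\gtrsim h^{-2}$ with positive group velocity. By non-stationary phase, for some $c_0>0$, $V$ and its derivatives are $O(\epsilon t^{-N})$ in $L^2(r\le2c_0t)$.

*The overlap.* Let $\chi=\chi(r/t)$ be a smooth cutoff, zero for $r\le c_0t$ and one for $r\ge2c_0t$. Put $u^\circ=\sqrt r\,u$ and
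$$\mathsf e(y,V)=\dot y\cdot\dot V+y'\cdot V'+\tilde y\cdot\tilde V,\qquad \mathcal I(t)=\int\chi^2\,\mathsf e(u^\circ,V)\,dr .$$
Let $Q_\infty$ be $Q$ with $f=1$ and $b=0$. We have $gb+(1-f^2)\lesssim r^{-2}$ at large $r$ (see the Appendix). So for $r\ge c_0t$,
$$(\partial_t^2-\partial_r^2+m_l^2)u^\circ_l=-r^{-1/2}Q_\infty(u^\circ,u^\circ)_l-r^{-1}N_3(u^\circ)_l+O_{L^2(dr)}(\epsilon t^{-3/2}). \tag{12}$$
When paired with $\dot V$, the nonlinear terms involve only $\tilde u^\circ$ and $\partial_t\tilde V$. Setting $y=\chi\,(t/r)^{1/4}u^\circ$ and using (11), we obtain
$$\dot{\mathcal I}=-t^{-1/2}\int Q_\infty(y,y)\cdot\dot V\,dr+O(\epsilon^2t^{-3/2}). \tag{13}$$

*Reduction to free waves.* Consider a window $[t_0,t_0+\tau]$ with $\tau\le t_0^{4/7}$. By (12), $y$ solves the free equation on the line with a source of $L^2$ norm
$$O\big(\epsilon t_0^{-1/2}\|\tilde y\|_\infty+\epsilon/t_0\big).$$
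The one-dimensional Klein-Gordon Strichartz estimate bounds $\|\tilde y\|_{L^4_tL^\infty}$ by the initial energy norm plus the $L^1_tL^2$ norm of the source. For unit mass it follows from dispersive decay and [14], with a loss of $3/4<1$ derivatives on each dyadic block. Scaling gives the constant $O(g^{1/4})$ for $gy_2$, so the estimate is uniform.

Since $t_0^{-1/2}\tau^{3/4}\le t_0^{-1/14}$, we get $\|\tilde y\|_{L^4L^\infty}\lesssim\epsilon$. Thus $y$ differs in energy norm by $O(\epsilon t_0^{-1/14})$ from the free wave $y_0$ with the same data. Replacing $y$ by $y_0$ and $t^{-1/2}$ by $t_0^{-1/2}$ in (13) costs $O(\epsilon^2t_0^{-15/14})$.

*The free interaction.* We claim that
$$\Big|\int_{t_0}^{t_0+\tau}\!\!\int Q_\infty(y_0,y_0)\cdot\dot V\,dr\,dt\Big|\lesssim\epsilon^2\log t_0. \tag{14}$$
Expand in plane waves. Let $(E,k)$ be the frequency and momentum of $V$, with mass $m$. Let $(E_a,k_a)$ and $(E_b,k_b)$ be those of the other factors, with masses $m_a,m_b$ and frequencies of either sign. Then $k+k_a+k_b=0$, and the time integral is $O(\min(\tau,|\phi|^{-1}))$, where $\phi=E+E_a+E_b$.

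The function $\hat V$ is bounded, and both half-waves of $\tilde y_0$ have $H^1$ norm $O(\epsilon)$. By Cauchy-Schwarz and symmetry, it suffices to show for fixed $k_a$ that
$$\int_{\operatorname{supp}\hat V}\min(\tau,|\phi|^{-1})\,dk\lesssim\langle k_a\rangle\log t_0. \tag{15}$$
Put
$$Z(k)=(E+E_a)^2-(k+k_a)^2-m_b^2=\phi\,(E+E_a-E_b).$$
Then $|Z|\lesssim\langle k_a\rangle|\phi|$, and $Z$ is convex or concave in $k$. Differentiation gives
$$E^2Z'^2=(Z-m^2-m_a^2+m_b^2)^2-4m^2m_a^2 .$$
The masses occurring in $Q_\infty$ are $(1,1,1)$ and the permutations of $(1,g,g)$. At $Z=0$ the right side equals $-3$ and $1-4g^2$ respectively. Both are nonzero because $\lambda\ne4$.

Small values of $Z$ are therefore either impossible or attained with $|Z'|\gtrsim1$. Hence $\{|Z|\le x\}$ has measure $O(x)$. This proves (15) and (14).

Summing over consecutive windows of length $t_0^{4/7}$ gives
$$\sup_{t\ge t_1}|\mathcal I(t)-\mathcal I(t_1)|\lesssim\epsilon^2t_1^{-1/14}\log t_1=o(\epsilon^2).$$

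*Energy balance.* Let $\ell=\gamma|z|^2+\Gamma|z|^4$, so that $\int_0^\infty\ell\,dt=\epsilon^2$. Part 1, (4) and (7) give, up to $o(\epsilon^2)$,
$$\mathcal I(t_1)=\omega^2\!\int\chi_1(h^2t')\,\ell\,dt',\qquad \int\mathsf e(V,V)\,dr=\omega^2\!\int\chi_1(h^2t')^2\,\ell\,dt' .$$
Write $\|(u,\dot u)\|_H^2=\|\dot u\|^2+\langle u,Hu\rangle$. By energy conservation this equals $\omega^2\epsilon^2+o(\epsilon^2)$ at all times. Expanding the square, we obtain, uniformly for $t\ge t_1$,
$$\big\|(u,\dot u)-\chi^2r^{-1/2}(V,\dot V)\big\|_H^2=\omega^2\int_0^\infty\big(1-\chi_1(h^2t')\big)^2\ell\,dt'+o(\epsilon^2). \tag{16}$$

Under the hypotheses, $|z(T/h^2)|/\epsilon\to0$ as $T\to\infty$, uniformly in $h$. Also $\ell\lesssim\epsilon^2h^2$. So $T$ and $\chi_1$ can be fixed to make the integral in (16) an arbitrarily small multiple of $\epsilon^2$.

The subtracted wave vanishes for $r\le c_0t$. Hence $\mathcal A/\epsilon$ and $|z|/\epsilon$ are both arbitrarily small for all $t\ge t_1$, while part 1 covers $t\le t_1$. This proves the uniform estimate.

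In case Q the vector component of $V$ accounts for the term $\gamma|z|^2$ of $\ell$. Its share of the energy is
$$\epsilon^{-2}\int_0^\infty\gamma|z|^2dt=\epsilon^{-2}\int_0^{\epsilon^2}\frac{\gamma\,dx}{\gamma+\Gamma x},$$
which gives (9). ∎

### 4.3. The global string limit: the width does not vanish

We prove part 3. Take $n=1$ and drop the stars. Put
$$x=r^2,\qquad \rho=1-f^2,\qquad F=f/r,\qquad \Delta_4=\partial_r^2+3r^{-1}\partial_r .$$
Then $-\Delta_4F=\frac12\rho F$ and $r^{-1}Lr=-\Delta_4+1-\frac32\rho$.

*A bound on the profile.* Let $F_0^2=(x+4)/(x^2+8x+32)$ and $y=1+x/4$. Using $\Delta_4=(y-1)\partial_y^2+2\partial_y$, one finds
$$\frac{\Delta_4F_0}{F_0}+\frac{1-xF_0^2}{2}=\frac{y^2(y-2)^2(y+3)+3y+1}{4y^2(y^2+1)^2}>0 .$$
The comparison principle of the Appendix gives
$$F\ge F_0,\qquad \rho\le\frac{4(x+8)}{x^2+8x+32}\le\min\Big(\frac4x,\frac8{x+8}\Big). \tag{17}$$

*Non-resonance.* The positive function $G=(x+8)^{-1}$ solves $-\Delta_4G=64G^3$, so $-\Delta_4\ge64G^2$ as a quadratic form. Hence
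$$\Omega^2\ge\min(1-12G+64G^2)=\tfrac7{16}.$$
There are no eigenvalues above $1$, since the solutions there behave like $r^{-1/2}e^{\pm ikr}$. Thus $2\min\Sigma>1=\max\Sigma$, and (N) holds.

*A monotone ratio.* Put $s_0=f^2/r$ and $p=-rF'/F$. We have $0\le p\le1$, because $F$ is superharmonic and $f$ increases. The quotient $\mathcal V=Ls_0/s_0$ equals $1-\frac12\rho-2p^2/x$. Setting $a=x\rho$ and using the equation for $F$,
$$r^3\mathcal V'=(1-p)(x-a)+4p^2(3-p)-2pa .$$
By (17), $a\le4$ and
$$x-a\ge\frac{a^2}{8-a}\ge2pa-p^2(8-a).$$
Substitution gives $r^3\mathcal V'\ge(4-a)p^2(1+p)\ge0$.

The Wronskian $rs_0^2(s/s_0)'$ vanishes at $0$ and at infinity. Its derivative $rss_0(\mathcal V-\Omega^2)$ can change sign only from negative to positive. Therefore $s/s_0$ is non-increasing, and it tends to $0$. Integrating by parts,
$$I=-\int_0^\infty\Big(\frac s{s_0}\Big)'\,\mathcal J(\Omega r)\,dr,\qquad \mathcal J(\varrho)=\int_0^\varrho f(\xi/\Omega)^3\,\frac{J_1(\xi)}{\xi}\,d\xi .$$
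It remains to show that $\mathcal J(\varrho)>0$ for all $\varrho>0$.

*The Bessel integral.* Let $j_1<j_2$ be the first two positive zeros of $J_1$. We use the standard values [16]
$$j_1\approx3.8317,\qquad J_2(j_1)\approx0.4028,\qquad \int_0^{j_1}J_0\approx1.0922,\qquad \int_0^{j_2}J_0\approx0.9593 .$$
Positivity is clear for $\varrho\le j_1$. Next, $f(\xi/\Omega)\ge\xi F_0(\xi)$ because $\Omega<1$. Also $F_0^2\ge(23-x)/200$, which is equivalent to $(x-8)^2(x+1)\ge0$.

On $[0,j_1]$ the measure $\xi^2J_1\,d\xi$ has mass $j_1^2J_2(j_1)$, and the mean of $\xi^2$ is $j_1^2-8$. Jensen's inequality gives
$$\mathcal J(j_1)\ge j_1^2J_2(j_1)\Big(\frac{31-j_1^2}{200}\Big)^{3/2}>0.137 .$$
Successive arches of $\sqrt\xi J_1$ decrease in area [15], so the same holds for $J_1/\xi$. The integral of $J_1/\xi$ over any interval in $[j_1,\infty)$ is therefore at least
$$\int_{j_1}^{j_2}\frac{J_1}{\xi}\,d\xi=\int_{j_1}^{j_2}J_0\,d\xi>-0.134 .$$
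Since $f^3$ increases and is below $1$, the second mean value theorem gives $\mathcal J(\varrho)>0.137-0.134$ for $\varrho>j_1$. Hence $I>0$. ∎

## 5. Concluding remarks

For bound modes satisfying (N), the law of [1] holds on its natural time scale, with the exact coefficient, at any winding number and coupling. It holds uniformly for all times when $\Gamma>0$ and $\lambda\ne4$.

For the lowest quasi-bound mode of the 1-vortex, that law must be replaced by (1), and no spectral hypothesis remains. If $\epsilon\ll\lambda^{-1/2}$, the decay is exponential and almost all the energy leaves as vector radiation at frequency $\omega$. The lifetime is then of order $\lambda$ in Higgs units, however small the amplitude. If $\Gamma>0$, scalar radiation at $2\omega$ dominates above the amplitude $(\gamma/\Gamma)^{1/2}$. This is the range in which the behaviour reported in [1], resembling that of a global string, applies.

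The result has four limitations.

* The error in part 2 is $o(\epsilon)$, so the far tail of the decay is not determined. At $n=\lambda=1$, [6] controls that tail, for a larger class of perturbations.
* We have not proved that $\Gamma>0$. This is known at $n=\lambda=1$ [6] and is supported numerically elsewhere [1, 4]. It is not needed in part 1 or in case Q.
* We give no explicit value of $\lambda$ beyond which (8) is accurate.
* Circular symmetry is imposed. For $n\ge2$ and $\lambda>1$ it suppresses the splitting instability [9].

## Appendix. Uniform static and spectral estimates

*Comparison principle.* Let $f_1,f_2>0$ vanish like $r^n$ at the origin, with $\limsup_{r\to\infty}f_1/f_2\le1$. Suppose that
$$\Delta f_1/f_1-\tfrac12f_1^2\ \ge\ \Delta f_2/f_2-\tfrac12f_2^2 .$$
Then $(rf_2^2(f_1/f_2)')'>0$ wherever $f_1>f_2$. The ratio cannot have a maximum above $1$, even at $r=0$. So $f_1\le f_2$.

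*Profiles for small $g$.* Since $b\le n/r$, comparison gives $f\ge f_*$. We use the known bounds $1-f_*^2\lesssim\langle r\rangle^{-2}$ and $0<rf_*'\lesssim1$ [10]. The maximum principle for $1-\beta$ then gives
$$grK_1(gr)\le1-\beta\le3/(gr).$$
On $r\le1$ it follows that $\Delta f\ge f/(16r^2)$, and hence $f\le r^{1/4}$. Therefore
$$\beta'/r=g^2\int_r^\infty f^2(1-\beta)\,\frac{dr'}{r'}\lesssim g^2\log(1/g).$$
Thus $\kappa^2=1+2\sup(n^2/r^2-b^2)$ equals $1+O(g)$. A second comparison gives $f\le\kappa f_*(\kappa r)$. Altogether,
$$|L-L_*|\lesssim\min(g,\langle r\rangle^{-2}),\qquad |W|\lesssim\langle r\rangle^{-1},\qquad gb\le3n/r^2 .$$

*Proof of (L1).* For fixed $n$ and $\lambda$, the radial Hessian $H$ is strictly positive [9]. In case Q, the profile equation gives $L_*\ge f_*^2$. As its essential spectrum starts at $1$, $L_*$ is strictly positive. The terms $L-L_*$, $g^2(1-f^2)$ and $gW$ are all $O(g)$ as quadratic forms on $X$.

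*Proof of (L2).* For a potential that is $O(\langle r\rangle^{-2})$, Agmon's limiting absorption principle [12] gives (L2) away from thresholds and eigenvalues. The eigenvalues can accumulate only at thresholds. The same Fredholm argument applies to the two-channel operator $H$: a regular outgoing solution has zero flux, so it decays and is an eigenfunction.

In case Q, apply this to $L_*$ and to $-\Delta+r^{-2}+g^2$. The perturbations $L-L_*$ and $g^2(1-f^2)$, multiplied by $\langle r\rangle^{2\sigma}$, tend to zero uniformly. A Neumann series gives uniform bounds and convergence of the weighted resolvents.

*Proof of (L3).* Since $\phi$ is Lipschitz, $(\phi(\Lambda)-\phi(\operatorname{Re}\nu))(\Lambda-\nu)^{-1}$ is uniformly bounded. Moreover,
$$(\Lambda-\nu)^{-1}=2\nu(K-\nu^2)^{-1}+(\Lambda+\nu)^{-1},$$
and $\Lambda$ is bounded below by a positive constant on the range of $\Pi$. By (L2), the operator $\langle r\rangle^{-\sigma}\phi(\Lambda)(\Lambda-\nu)^{-1}\Pi\langle r\rangle^{-\sigma}$ is uniformly bounded off the real axis.

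Plancherel's theorem in time gives the estimate for $F_2$. The same bound for $\phi^2$ and Kato's smoothing theorem [13] give the homogeneous estimate. Minkowski's inequality then gives the estimate for $F_1$.
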